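\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}

\begin{document}

\title{Quantum Filtering for Colored Quasi-Free Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the exact homodyne filter for an open system whose inputs are in any mean-zero quasi-free state with bounded covariance operator. The state may be colored, non-stationary and correlated across channels, and it need not possess an Ito table. We construct the unitary dynamics and give the unnormalized filter as an explicit Wiener chaos series. For semi-separable covariances, which include all stationary fields with integrable excess spectrum, we derive recursive Zakai and Stratonovich-Kushner equations. They form a hierarchy whose truncation at depth $N$ has error at most $C^{N+1}/\sqrt{N!}$ for finite-level systems. The squeezed white noise filter of Gough and Rees is a special case, and we prove that it is also the broadband limit of the exact filters.
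\end{abstract}

\section{Introduction}
A quantum filter assigns to each system observable its least squares estimate from a record of compatible measurements on the output field. The theory is due to Belavkin \cite{Belavkin}, and its reference probability form to Bouten and van Handel \cite{BvH}. The standard derivations use the quantum Ito calculus \cite{HP,HL}, in which the noise on disjoint time intervals is independent.

Gough and Rees \cite{GR} recently derived the filter for one channel of squeezed thermal white noise, using an Araki-Woods type representation and its commutant. The corresponding stochastic master equation goes back to Wiseman \cite{Wiseman}. Nurdin \cite{Nurdin} treated several jointly Gaussian white channels, and O'Connor, Albarelli and Genoni \cite{OAG} have since split the one-channel equation into monitored and unmonitored parts.

For correlated inputs, the results known to us rely on a particular model of the correlations. One may include a Markovian source in the system \cite{GP}, or use classical random coefficients \cite{BG}. Gross, Baragiola, Stace and Combes \cite{Gross} derived a hierarchy of stochastic master equations for a single squeezed wave packet. Link et al.\ \cite{Link} obtained a conditioned version of the Tanimura-Kubo hierarchy \cite{TK} for atoms coupled to monitored cavity modes. Cirio, Liang and Lambert \cite{Cirio} extended the unconditioned hierarchy to output observables.

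Our aim is to compute the filter from the covariance of the input alone. The main result, Theorem \ref{thm:KS}, does this for every bounded covariance operator and every commuting family of linear output observables. Theorem \ref{thm:Zakai} makes the filter recursive for a class of covariances which includes non-rational spectra and infinitely many squeezed modes. Theorem \ref{thm:trunc} bounds the error of truncating the recursion, and Theorem \ref{thm:broad} recovers the white noise filter as a limit.

Section \ref{sec:inputs} describes the inputs. In Section \ref{sec:dyn} we construct the dynamics, which the Ito calculus does not supply in this generality. The filtering problem is solved in Section \ref{sec:filter}.

The method rests on two observations. First, fields on disjoint intervals commute however strongly they are correlated, and this is enough to make a product formula converge. Second, an exponential of annihilators can be moved through the evolution at the price of a bounded perturbation of the Hamiltonian. This yields the Fourier transform of the unnormalized filter, which we invert in the Wiener chaos of the input. The Fourier description of continuous measurements is due to Barchielli and Lupieri \cite{BL}, and chaos expansions are a known tool in classical filtering \cite{Ocone,LMR}.

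\section{Quasi-Free Inputs}
\label{sec:inputs}
Fix a horizon $T$ and $d$ channels. Let $\mathfrak k=L^2([0,T];\mathbb R^{2d})$, with inner product $(\cdot,\cdot)$ extended bilinearly to complex functions, and let $\mathfrak k_t$ consist of the functions supported in $[0,t]$. The quadratures $Z_{2j-1}=B_j+B_j^*$ and $Z_{2j}=-i(B_j-B_j^*)$, smeared with test functions in $\mathfrak k$, satisfy
\[
[Z(f),Z(f')]=2i(f,Jf'),\qquad J=\bigoplus_{j=1}^d\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
For an interval $I$ we write $Z_\mu(I)=Z(1_I\mathbf e_\mu)$, where $\mathbf e_\mu$ is a standard basis vector.

\begin{definition}
A \textbf{bounded covariance} is a bounded symmetric operator $\Sigma$ on $\mathfrak k$ such that $\Gamma=\Sigma+iJ\ge0$ on the complexification $\mathfrak k_{\mathbb C}$. Its quasi-free state is given by $\mathbb E[e^{iZ(f)}]=e^{-\frac12(f,\Sigma f)}$.
\end{definition}

Positivity gives $(f,\Sigma f)(f',\Sigma f')\ge(f,Jf')^2$. Taking $f'=J^\top f$, we find
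\begin{equation}
\Sigma\ge\|\Sigma\|^{-1}. \label{eq:lower}
\end{equation}

\textbf{Example (White noise):} The state in \cite{GR}, with occupation $\bar n$ and squeezing $m$, is the case where $d=1$ and $\Sigma$ is multiplication by the constant matrix
\begin{equation}
\begin{bmatrix}2\bar n+1+2\,\mathrm{Re}\,m&2\,\mathrm{Im}\,m\\2\,\mathrm{Im}\,m&2\bar n+1-2\,\mathrm{Re}\,m\end{bmatrix}. \label{eq:white}
\end{equation}

\textbf{Example (Stationary fields):} Every bounded spectral density matrix $S(\omega)$ with $S(\omega)+iJ\ge0$ defines a bounded covariance. Take, for instance, $S=\mathrm{diag}(e^{2r},e^{-2r})$ with $r(\omega)=\sin\log\log(e+|\omega|)$. Then $h^{-1}\mathbb E[Z_1([0,h])^2]-e^{2r(1/h)}\to0$ as $h\to0$, so this field has no Ito table.

\subsection{A Fock Representation}
Put $R=\Gamma^{1/2}$. On the Fock space $\mathfrak F$ over $\mathfrak k_{\mathbb C}$, the operators
\[
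Z(f)=a(Rf)+a^*(Rf)
\]
have the required commutators, and the vacuum $\Omega$ induces the required state. The system has a separable Hilbert space $\mathfrak h$. By linearity we may take its initial state to be a vector $\phi$, so that $\mathbb E$ is the expectation in $\Psi=\phi\otimes\Omega$.

Let $\mathsf N$ be the number operator. We use the norms $\|\psi\|_p=\|(\mathsf N+1)^{p/2}\psi\|$ and the domain $\mathcal D=\bigcap_{r>1}\mathrm{Dom}(r^{\mathsf N})\subset\mathfrak h\otimes\mathfrak F$. Suppose that $G$ is a polynomial of degree one in creators and annihilators, with bounded system operators as coefficients. For a $j$-particle vector $\psi$,
\[
\|r^{\mathsf N}G^n\psi\|\le r^{j+n}C^n\sqrt{(j+n)!/j!}\,\|\psi\|\le(\sqrt2r)^{j+n}C^n\sqrt{n!}\,\|\psi\|.
\]
Hence the series for $e^G$ converges on $\mathcal D$ and preserves $\mathcal D$, and a symmetric $G$ is essentially self-adjoint there. All manipulations of unbounded operators below take place on $\mathcal D$.

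We need two standard estimates. If the functions $u_I\in\mathfrak k$ are orthogonal and $\|u_I\|^2\le h$, then
\begin{equation}
\begin{split}
\sum_I\|a(Ru_I)\psi\|^2&\le\|R\|^2h\,\|\mathsf N^{1/2}\psi\|^2,\\
\Big\|\sum_Ia^*(Ru_I)\psi_I\Big\|^2&\le\|R\|^2h\sum_I\|\psi_I\|_1^2.
\end{split}\label{eq:Bessel}
\end{equation}
On each particle sector, the first is Bessel's inequality and the second is its adjoint.

\section{Dynamics Without an Ito Table}
\label{sec:dyn}
Given bounded couplings $L_j$, put $F_{2j-1}=\frac i2(L_j-L_j^*)$ and $F_{2j}=\frac12(L_j+L_j^*)$, so that
\[
\sum_j(L_jdB_j^*-L_j^*dB_j)=-i\sum_\mu F_\mu dZ_\mu .
\]
We set $\ell^2=\sum_\mu\|F_\mu\|^2$.

Let $\mathcal P_k$ be the partition of $[0,T]$ into intervals of length $h=2^{-k}T$. An interval $I$ has endpoints $I_-<I_+$, an earlier half $I'$ and a later half $I''$. As in rough path theory \cite{Lyons}, halving a time step produces an area term. Its mean will be the self-adjoint operator
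\[
\Lambda_I=-\frac i2\sum_{\mu,\nu}(1_{I''}\mathbf e_\mu,\Sigma1_{I'}\mathbf e_\nu)\,[F_\mu,F_\nu],\qquad\|\Lambda_I\|\le C|I|.
\]

\begin{definition}
An \textbf{admissible Hamiltonian} is a family of self-adjoint system operators $H_I$, indexed by the dyadic intervals, with $\|H_I\|\le C_H|I|^{3/4}$ and $\sum_k\varepsilon_k<\infty$, where
\[
\varepsilon_k=\sum_{I\in\mathcal P_k}\|H_I-H_{I'}-H_{I''}-\Lambda_I\|.
\]
\end{definition}

Let $H$ be a bounded Hamiltonian. If $\Sigma$ is a multiplication operator plus an operator with integrable kernel, the ordinary choice $H_I=|I|H$ is admissible, because the rectangles $I''\times I'$ are disjoint. For general $\Sigma$ the Lamb shift can diverge logarithmically and must be subtracted. This is always possible: set $H_{[0,T]}=TH$ and $H_{I'}=H_{I''}=\frac12(H_I-\Lambda_I)$. Then $\varepsilon_k=0$, and $\|H_I\|\le(\|H\|+Ck)|I|$ on $\mathcal P_k$.

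Fix an admissible Hamiltonian, and put $\Phi_I=\sum_\mu F_\mu Z_\mu(I)$ and $G_I=\Phi_I+H_I$. Let $U^k(t,s)$ be the propagator whose Hamiltonian on each $I\in\mathcal P_k$ is $G_I/h$. We write $E_k$ for the projection which averages a function over each interval of $\mathcal P_k$. In this section, $C$ depends only on $d,T,\ell,C_H$ and a bound for $\|\Sigma\|$.

\begin{lemma}
\label{lem:number}
The $p$-fold commutator of $U^k(t,s)$ with $a(\xi_1),\dots,a(\xi_p)$ has norm at most $(C\sqrt{t-s})^p\prod_j\|\xi_j\|$. Moreover, $\|U^k(t,s)\psi\|_p\le C_p\|\psi\|_p$ uniformly in $k,s,t$. The same holds for the adjoints.
\end{lemma}
\begin{proof}
Duhamel's formula gives
\[
[a(\xi),U^k(t,s)]=-i\sum_\mu\int_s^t\overline{(E_kR\xi)_\mu(r)}\;U^k(t,r)F_\mu U^k(r,s)\,dr.
\]
On iteration, the $p$-fold commutator is the integral of $\bigotimes_j\overline{E_kR\xi_j}$ against a kernel on $[s,t]^p$ whose entries have norm at most $\prod_j\|F_{\mu_j}\|$. Let each $\xi_j$ run through an orthonormal basis. Parseval's identity gives
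\[
\sum\big\|[a(\xi_1),\cdots[a(\xi_p),U^k(t,s)]\cdots]\psi\big\|^2\le\big(\|R\|^2\ell^2(t-s)\big)^p\|\psi\|^2,
\]
which implies the first claim. The second follows from this bound, the Leibniz rule, and the identity
\[
\sum\|a(\xi_1)\cdots a(\xi_p)\psi\|^2=\langle\psi,\mathsf N(\mathsf N-1)\cdots(\mathsf N-p+1)\psi\rangle .
\]
The adjoints are treated in the same way.
\end{proof}

\begin{theorem}
\label{thm:dyn}
For every bounded covariance and admissible Hamiltonian there is a strongly continuous unitary propagator $U(t,s)$ such that, for $0\le s\le t\le T$,
\begin{equation}
\|(U(t,s)-U^k(t,s))\psi\|\le C\Big(2^{-k/4}+\sum_{j\ge k}\varepsilon_j\Big)\|\psi\|_3. \label{eq:rate}
\end{equation}
It commutes with $e^{iZ(f)}$ whenever $f$ vanishes on $[s,t]$.
\end{theorem}
\begin{proof}
We compare levels $k$ and $k+1$. Note that $\|G_I\psi\|_p\le C_ph^{1/2}\|\psi\|_{p+1}$. At a cost of $Ch^{1/2}\|\psi\|_1$, we may therefore assume that $s,t$ are grid points of $\mathcal P_k$. Then
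\[
U^{k+1}(t,s)-U^k(t,s)=\sum_{I\subset[s,t]}U^{k+1}(t,I_+)\,\Delta_I\,U^k(I_-,s),
\]
where $\Delta_I=e^{-iG_{I''}}e^{-iG_{I'}}-e^{-iG_I}$. Taylor's formula gives
\[
\Delta_I=i(H_I-H_{I'}-H_{I''})-\tfrac12[\Phi_{I''},\Phi_{I'}]+\mathcal R_I,\qquad\|\mathcal R_I\psi\|\le Ch^{5/4}\|\psi\|_3.
\]
The fields on $I'$ and $I''$ commute, so normal ordering turns this into
\[
\Delta_I=i(H_I-H_{I'}-H_{I''}-\Lambda_I)-\tfrac12\sum_{\mu,\nu}[F_\mu,F_\nu]:\!Z_\mu(I'')Z_\nu(I')\!:+\,\mathcal R_I.
\]
By Lemma \ref{lem:number}, the first and last terms contribute at most $C(\varepsilon_k+h^{1/4})\|\psi\|_3$ to the sum.

For the middle term, fix $\mu,\nu$ and put $u_I=1_{I''}\mathbf e_\mu$ and $v_I=1_{I'}\mathbf e_\nu$. Group the intervals into at most $C/\tau$ consecutive blocks $B$, each of length at most $\tau=\sqrt{hT}$. The normally ordered product differs from the ordinary product by a scalar, so it commutes with $U^{k+1}(B_+,I_+)$. Up to a unitary factor and a constant, the block $B$ thus contributes
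\begin{equation}
\sum_{I\subset B}:\!Z(u_I)Z(v_I)\!:A_I\psi_B, \label{eq:block}
\end{equation}
where $A_I=U^{k+1}(B_+,I_+)[F_\mu,F_\nu]U^k(I_-,B_-)$ and $\psi_B=U^k(B_-,s)\psi$. There are at most $\tau/h$ summands.

Three of the four terms of the normally ordered product have a creator on the left, acting on a vector whose $\|\cdot\|_1$ norm is at most $Ch^{1/2}\|\psi\|_2$. By (\ref{eq:Bessel}), they contribute at most $C(\tau h)^{1/2}\|\psi\|_2$ to (\ref{eq:block}).

In the fourth term, we move both annihilators through $A_I$. By Lemma \ref{lem:number} this costs $Ch\tau^{1/2}\|\psi\|_1$ for each $I$, and so $C\tau^{3/2}\|\psi\|_1$ for the block. What remains is bounded, by Cauchy-Schwarz and two applications of (\ref{eq:Bessel}), by
\[
C\sum_{I\subset B}\|a(Ru_I)a(Rv_I)\psi_B\|\le C(\tau/h)^{1/2}h\,\|\psi\|_2.
\]
The sum over all blocks is therefore at most $C((h/\tau)^{1/2}+\tau^{1/2})\|\psi\|_2\le Ch^{1/4}\|\psi\|_2$.

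Summing over the levels proves strong convergence, uniformly in $s,t$, with the rate (\ref{eq:rate}). The same argument with the order of the intervals reversed applies to the adjoints, so the limit is unitary. Its other properties are inherited from $U^k$.
\end{proof}

\begin{remark}
Let $\Sigma$ be a constant matrix and $H_I=|I|H$. Matrix elements of $U^k$ between exponential vectors of dyadic step functions then factorize over $\mathcal P_k$. Expanding each factor up to $O(h^{3/2})$ gives the Euler scheme for the matrix elements of
\[
dU_t=\Big\{-i\sum_\mu F_\mu dZ_\mu-\Big(iH+\tfrac12\sum_{\mu,\nu}\Gamma_{\mu\nu}F_\mu F_\nu\Big)dt\Big\}U_t .
\]
So in this case $U$ is the usual quantum stochastic evolution \cite{HP,HL}.
\end{remark}

\subsection{Correlation Functions}
Write $U_t=U(t,0)$ and $j_t(X)=U_t^*XU_t$. For $f\in\mathfrak k_t$, the output is $Y(f)=U_t^*Z(f)U_t$. By Theorem \ref{thm:dyn}, it does not change if $t$ is increased. Define the superoperators
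\[
\mathcal C_\mu\varrho=-i[F_\mu,\varrho],\qquad\mathcal A_\mu\varrho=\sum_\nu J_{\mu\nu}(F_\nu\varrho+\varrho F_\nu),
\]
and collect them in a vector $\mathcal S=(\mathcal C,\mathcal A)$ with $4d$ entries. Let $\mathcal U(t,s)$ denote conjugation by $U(t,s)$. The time-ordered correlation functions of the unobserved system are
\begin{multline}
\kappa_t^n(s_1,\alpha_1;\dots;s_n,\alpha_n)\\
=\mathrm{tr}_{\mathfrak F}\Big[\mathcal U(t,s_n)\mathcal S_{\alpha_n}\mathcal U(s_n,s_{n-1})\cdots\mathcal S_{\alpha_1}\mathcal U(s_1,0)|\Psi\rangle\langle\Psi|\Big]
\end{multline}
for $s_1<\dots<s_n<t$. We extend them symmetrically, and by zero outside $[0,t]^n$. Since $\mathcal U$ preserves the trace norm, and $\sum_\alpha\|\mathcal S_\alpha\|^2\le8\ell^2$, we have
\begin{equation}
\sum_{\alpha_1,\dots,\alpha_n}\int\|\kappa_t^n\|_{\mathrm{tr}}^2\,ds_1\cdots ds_n\le(8\ell^2t)^n. \label{eq:kappa}
\end{equation}
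The generating function
\[
\Xi_t(w)=\sum_{n\ge0}\frac1{n!}(\kappa_t^n,w^{\otimes n})
\]
is therefore entire on $\mathfrak k_{\mathbb C}\oplus\mathfrak k_{\mathbb C}$. It depends only on the restriction of $w$ to $[0,t]$, and it is continuous in $t$, as are its derivatives in $w$.

Let $\kappa_t^{k,n}$ and $\Xi_t^k$ be the same objects for $U^k$. They also obey (\ref{eq:kappa}). By Theorem \ref{thm:dyn} and dominated convergence, $\kappa_{t_k}^{k,n}\to\kappa_t^n$ in $L^2$ whenever $t_k\to t$. Hence $\Xi^k_{t_k}\to\Xi_t$, together with its derivatives, uniformly on bounded sets.

\begin{proposition}
\label{prop:char}
Put $Mf=(\Sigma f,f)$. For $f\in\mathfrak k_t$ and every bounded system operator $X$,
\begin{equation}
\mathbb E\big[j_t(X)e^{iY(f)}\big]=e^{-\frac12(f,\Sigma f)}\,\tr X\,\Xi_t(iMf). \label{eq:char}
\end{equation}
\end{proposition}
\begin{proof}
For real $w=(u,v)$, let $U_t^{k,w}$ be obtained by adding the bounded term $(u-iJv)\cdot F$ to the Hamiltonian of $U_t^k$. On density matrices this term acts as $u\cdot\mathcal C+v\cdot\mathcal A$. The Dyson series thus gives
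\begin{equation}
\langle U_t^{k,w}\Psi,XU_t^{k,w}\Psi\rangle=\tr X\,\Xi_t^k(w). \label{eq:Dyson}
\end{equation}
Conjugation by $e^{a(Rf)}$ adds the scalar $(f,\Gamma1_I\mathbf e_\mu)=\int_I(\Sigma f-iJf)_\mu$ to $Z_\mu(I)$, and $e^{a(Rf)}\Psi=\Psi$. So, for every $f\in\mathfrak k$,
\begin{equation}
e^{a(Rf)}U_t^{k,E_kw}\Psi=U_t^{k,E_k(w+Mf)}\Psi. \label{eq:shift}
\end{equation}
Taking $w=0$, we obtain for real $z$
\[
\langle U_t^k\Psi,Xe^{za^*(Rf)}e^{za(Rf)}U_t^k\Psi\rangle=\tr X\,\Xi_t^k(zE_kMf).
\]
Both sides are entire in $z$. At $z=i$, the product of the two exponentials is the bounded operator $e^{\frac12(f,\Sigma f)}e^{iZ(f)}$. We may now let $k\to\infty$.
\end{proof}

\section{Quantum Filtering for Colored Noise}
\label{sec:filter}
The data available at time $t$ are specified by a closed subspace $\mathfrak m\subset\mathfrak k_t$ on which the form $(f,Jf')$ vanishes. We measure the commuting observables $Y(f)$, $f\in\mathfrak m$. They generate an algebra $\mathfrak Y_t$ which commutes with $j_t(X)$, and the filter is
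\[
\pi_t(X)=\mathbb E[j_t(X)\,|\,\mathfrak Y_t].
\]
This setting includes time-dependent local oscillator phases and sampled records. Adding uncoupled channels accounts for losses and for heterodyning.

\subsection{The Quantum Kallianpur-Striebel Formula}
Give $\mathfrak m$ the inner product $(f,\Sigma f')$, which is equivalent to the original one by (\ref{eq:lower}). We identify the record $y$ with the sequence of outcomes for an orthonormal basis. Let $\mathbb P$ be its law, and let $\mathbb Q$ be the law of the corresponding input observables. Under $\mathbb Q$, the variables $y(f)$ are centered Gaussian with covariance $(f,\Sigma f')$.

Put $\mathcal E(f)=e^{y(f)-\frac12(f,\Sigma f)}$, also for complex $f$. We recall the multiple Wiener integrals $\mathsf I_n$ of $y$ \cite{Janson}. Those of different orders are orthogonal, and for symmetric $\chi\in\mathfrak m_{\mathbb C}^{\otimes n}$,
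\begin{equation}
\EQ|\mathsf I_n(\chi)|^2=n!\,\|\chi\|_\Sigma^2,\qquad\EQ[\mathsf I_n(\chi)\mathcal E(f)]=(\chi,f^{\otimes n})_\Sigma. \label{eq:chaos}
\end{equation}
Let $P$ be the orthogonal projection of $\mathfrak k$ onto $\mathfrak m$, and let $A=P\Sigma|_{\mathfrak m}$. The adjoint of $M:\mathfrak m\to\mathfrak k\oplus\mathfrak k$, for the new inner product on $\mathfrak m$, is
\[
M^\dagger(u,v)=A^{-1}P(\Sigma u+v).
\]

\begin{theorem}[Quantum Kallianpur-Striebel]
\label{thm:KS}
For every bounded covariance, admissible Hamiltonian and measurement space $\mathfrak m$, the series
\begin{equation}
\sigma_t(X)=\sum_{n\ge0}\frac1{n!}\,\mathsf I_n\big((M^\dagger)^{\otimes n}\,\tr X\kappa_t^n\big) \label{eq:KS}
\end{equation}
converges in $L^2(\mathbb Q)$. Its $n$th term has squared norm at most $\|X\|^2\theta^n/n!$, where $\theta=16\ell^2\|\Sigma\|t$. The law of the record is $d\mathbb P=\sigma_t(\mathbf 1)\,d\mathbb Q$, and
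\[
\pi_t(X)=\frac{\sigma_t(X)}{\sigma_t(\mathbf 1)}\qquad\mathbb P\text{-almost surely}.
\]
\end{theorem}
\begin{proof}
By (\ref{eq:lower}), $\|Mf\|^2=\|\Sigma f\|^2+\|f\|^2\le2\|\Sigma\|(f,\Sigma f)$. So $\|M^\dagger\|^2\le2\|\Sigma\|$, and the bound on the $n$th term follows from (\ref{eq:kappa}) and (\ref{eq:chaos}). By (\ref{eq:chaos}) and Proposition \ref{prop:char},
\[
\EQ\big[\sigma_t(X)e^{iy(f)}\big]=e^{-\frac12(f,\Sigma f)}\,\tr X\,\Xi_t(iMf)=\mathbb E\big[j_t(X)e^{iY(f)}\big]
\]
for all $f\in\mathfrak m$. The finite complex measures $\sigma_t(X)\,d\mathbb Q$ and $\mathbb E[j_t(X)1_{\{Y\in dy\}}]$ thus have the same Fourier transform, and so they coincide. The choice $X=\mathbf 1$ identifies $\mathbb P$. For general $X$, the second measure is $\pi_t(X)\,d\mathbb P$ by the definition of the conditional expectation.
\end{proof}

The operators $U^k$ are functions of the fields $Z(f)$ and of system operators. The kernels $\kappa^n_t$, and hence the filter, therefore depend on the field only through its state and not through the representation.

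\subsection{Whitening the Record}
Formula (\ref{eq:KS}) is not recursive. To obtain differential equations we impose more structure.

\begin{definition}[Standing Assumptions]
We say that the standing assumptions hold when:

i) $\Sigma=\Sigma_0+K$, where $\Sigma_0$ is multiplication by a bounded measurable symmetric matrix function, and $K$ has the semi-separable kernel
\[
K(t,s)=K(s,t)^\top=c(t)b(s),\qquad s<t.
\]
Here $b(s):\mathbb R^{2d}\to\mathfrak e$ and $c(t):\mathfrak e\to\mathbb R^{2d}$ are uniformly bounded and measurable, and $\mathfrak e$ is a separable real Hilbert space.

ii) $H_I=|I|H$.

iii) The measurement space at time $t$ is $\mathfrak m_t=\{D^\top\varphi:\varphi\in L^2([0,t];\mathbb R^p)\}$, where $D(s)$ is a measurable $p\times2d$ matrix function with $DD^\top=\mathbf 1$ and $DJD^\top=0$.
\end{definition}

Rational spectra, and finitely many bounded squeezed wave packets, give $\dim\mathfrak e<\infty$. Every stationary field with $S(\omega)-\Sigma_0$ integrable, for a constant matrix $\Sigma_0$, also satisfies i). To see this, regard $\mathfrak e=L^2(\mathbb R;\mathbb C^{2d})$ as a real space and factor $e^{i\omega(t-s)}(S(\omega)-\Sigma_0)$ through $|S(\omega)-\Sigma_0|^{1/2}$.

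The record is now an $\mathbb R^p$-valued process $Y_t$, with $\int\varphi\cdot dY=y(D^\top\varphi)$. Put $V=D\Sigma_0D^\top$. Testing (\ref{eq:lower}) on short intervals shows that $V\ge\|\Sigma\|^{-1}$ almost everywhere. We use the covariance form of the Kalman filter, due to Kailath and Geesey \cite{KG}:
\begin{align}
\dot\Pi&=gVg^*,&g&=(b-\Pi c^*)D^\top V^{-1},&\Pi_0&=0,\label{eq:Riccati}\\
dx_t&=g\,dW_t,&dW_t&=dY_t-Dc\,x_t\,dt,&x_0&=0.\label{eq:Kalman}
\end{align}
Coefficients without an argument are evaluated at time $t$.

For bounded $\varphi$, the linear equations (\ref{eq:Kalman}) give $\int_0^t\varphi\cdot dW=y(f_t)$ with $f_t\in\mathfrak m_t$. When $\varphi=g^*\lambda$ with $\lambda\in\mathfrak e$, we write $f_t=e_t\lambda$, so that $\lambda\cdot x_t=y(e_t\lambda)$. These functions are determined by
\begin{equation}
f_t(t)=D^\top\varphi,\qquad\partial_tf_t(s)=-e_t(s)\,c^*D^\top\varphi\quad(s<t). \label{eq:f}
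\end{equation}
Finally, define $q_t=\int_0^tb(s)f_t(s)\,ds$, and define $w_t:\mathfrak e\to\mathfrak k_t\oplus\mathfrak k_t$ by
\[
w_t(s)\lambda=(b(s)^*\lambda,0)-(Me_t\lambda)(s),\qquad s\le t.
\]

\begin{lemma}
\label{lem:Kalman}
Equation (\ref{eq:Riccati}) has a bounded solution on $[0,T]$. Under $\mathbb Q$, the process $W$ is a Wiener process with $dW\,dW^\top=V\,dt$, and it generates the same filtration as $Y$. Moreover,
\begin{align}
\partial_t(Mf_t)(s)&=w_t(s)\,c^*D^\top\varphi\qquad(s<t),\label{eq:a}\\
(Mf_t)(t)&=(\Sigma_0D^\top\varphi+c\,q_t,\;D^\top\varphi),\label{eq:b}\\
(e_t\lambda,\Sigma f_t)&=\lambda\cdot q_t,\label{eq:c}
\end{align}
and $q_t=\Pi_t\lambda$ when $\varphi=g^*\lambda$.
\end{lemma}
\begin{proof}
We first work on the maximal interval of existence of $\Pi$. Equations (\ref{eq:a}) and (\ref{eq:b}) follow from (\ref{eq:f}) and
\[
(\Sigma f_t)(s)=\Sigma_0(s)f_t(s)+c(s)\int_0^sb(r)f_t(r)\,dr+b(s)^*\int_s^tc(r)^*f_t(r)\,dr.
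\]
By (\ref{eq:f}), the operator $\widetilde\Pi_t=\int_0^tb(s)e_t(s)\,ds$ solves the linear equation $\partial_t\widetilde\Pi=(b-\widetilde\Pi c^*)D^\top g^*$. So does $\Pi$, and hence $\widetilde\Pi=\Pi$.

Let $r_t(s)=D(s)(b(s)^*-(\Sigma e_t)(s))$. By (\ref{eq:b}), $r_t(t)=D(b^*-c\Pi)-Vg^*=0$. By (\ref{eq:a}), $\partial_tr_t(s)=-r_t(s)c^*D^\top g^*$. Therefore $r_t(s)=0$ for $s\le t$. Since $f_t(s)$ lies in the range of $D(s)^\top$, this proves (\ref{eq:c}). With (\ref{eq:a}), it also shows that $f_t(s)\cdot\partial_t(\Sigma f_t)(s)=0$. Consequently,
\[
\frac d{dt}(f_t,\Sigma f_t)=\varphi\cdot(V\varphi+Dc\,q_t)-(e_tc^*D^\top\varphi,\Sigma f_t)=\varphi\cdot V\varphi.
\]
This identifies the covariance of the Gaussian process $W$. The filtrations agree because (\ref{eq:Kalman}) can be solved causally in either direction.

Finally, $\lambda\cdot\Pi_t\lambda$ equals both $(e_t\lambda,\Sigma e_t\lambda)$ and $(b(\cdot)^*\lambda,e_t\lambda)$. By (\ref{eq:lower}), it is therefore at most $C|\lambda|(\lambda\cdot\Pi_t\lambda)^{1/2}$. Thus $\Pi$ is bounded and exists up to time $T$.
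\end{proof}

\subsection{The Filter Equations}
From now on, equations between system operators are understood after taking the trace against an arbitrary bounded $X$. The white part of the input has the Lindblad generator
\[
\mathcal L_t\varrho=-i[H,\varrho]+\sum_{\mu,\nu}(\Sigma_0(t)+iJ)_{\mu\nu}\Big(F_\nu\varrho F_\mu-\tfrac12F_\mu F_\nu\varrho-\tfrac12\varrho F_\mu F_\nu\Big).
\]
We write $\Xi_t'(w)[\xi]$ for the derivative in the direction $\xi$. The following formula, of Furutsu-Novikov type, takes the place of the Ito rule.

\begin{lemma}
\label{lem:Novikov}
Under the standing assumptions, for bounded real $w$, the function $t\mapsto\Xi_t(w)$ is absolutely continuous and
\[
\partial_t\Xi_t(w)=(\mathcal L_t+w(t)\cdot\mathcal S)\,\Xi_t(w)+\sum_\mu\mathcal C_\mu\,\Xi_t'(w)\big[(b(\cdot)^*c(t)^*\mathbf e_\mu,0)\big].
\]
\end{lemma}
\begin{proof}
Let $I=[t,t+h]\in\mathcal P_k$ and $\psi=U_t^{k,E_kw}\Psi$. By Lemma \ref{lem:number} and the Dyson series, $\|\psi\|_3$ is bounded uniformly in $k$ and $t$. On $[0,t]$, the function $M1_I\mathbf e_\mu$ equals
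\[
\xi_\mu=\int_I(b(\cdot)^*c(r)^*\mathbf e_\mu,0)\,dr,
\]
which has norm $O(h)$. Differentiating (\ref{eq:shift}) once in $f$ and using (\ref{eq:Dyson}), we get
\[
\langle\psi,XZ_\mu(I)\psi\rangle=\tr X\,(\Xi_t^k)'(E_kw)[E_k\xi_\mu].
\]
Differentiating (\ref{eq:shift}) also shows that one annihilator $a(R1_I\mathbf e_\mu)$ applied to $\psi$ gives a vector of norm $O(h)$, and that two give $O(h^2)$. Normal ordering then yields
\[
\langle\psi,XZ_\mu(I)Z_\nu(I)\psi\rangle=\langle\psi,X\psi\rangle\int_I(\Sigma_0+iJ)_{\mu\nu}+O(h^2).
\]
Now expand the propagator over $I$ to second order, with remainder $O(h^{3/2})$, and insert these two formulas. With all generating functions evaluated at $E_kw$, the result is
\[
\Xi_{t+h}^k-\Xi_t^k=\int_I(\mathcal L_r+w(r)\cdot\mathcal S)\,\Xi_t^k\,dr+\sum_\mu\mathcal C_\mu(\Xi_t^k)'[E_k\xi_\mu]+O(h^{3/2}).
\]
Summing over $I$ and letting $k\to\infty$ gives the integrated form of the claim.
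\end{proof}

The memory of the filter is carried by the auxiliary states
\[
\varsigma_t^j=\sum_{n\ge0}\frac1{n!}\,\mathsf I_n\Big(\big((w_t^*)^{\otimes j}\otimes(M^\dagger)^{\otimes n}\big)\kappa_t^{j+n}\Big),\qquad j\ge0.
\]
Here $M^\dagger$ refers to $\mathfrak m_t$, and $\mathsf I_n$ acts on the last $n$ factors. Thus $\varsigma_t^j$ is an operator-valued symmetric tensor over $\mathfrak e$, and $\tr X\varsigma_t^0=\sigma_t(X)$. Since $\|w_t\|$ is bounded, the estimate in Theorem \ref{thm:KS} gives
\begin{equation}
\EQ\|\tr X\varsigma_t^j\|^2\le C^je^\theta\|X\|^2. \label{eq:growth}
\end{equation}
We assemble these states into $\varsigma_t(\lambda)=\sum_j\frac1{j!}\,\varsigma_t^j\cdot\lambda^{\otimes j}$ for $\lambda\in\mathfrak e$, and write $\nabla$ for the gradient in $\lambda$. Define
\begin{align}
\mathcal H_t&=D\,(\mathcal A+\Sigma_0\mathcal C+c\nabla),\label{eq:H}\\
\mathcal G_t&=\mathcal L_t+\mathcal C\cdot c\,(x_t+\nabla)+\lambda\cdot\big\{(b-\Pi c^*)\,\mathcal C-g\,\mathcal H_t\big\}.\label{eq:G}
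\end{align}
These operators couple each level $j$ only to itself and to the levels $j\pm1$.

\begin{theorem}[Quantum Zakai Equation]
\label{thm:Zakai}
Under the standing assumptions, $\sigma_t(X)=\tr X\varsigma_t(0)$, where
\begin{equation}
d\varsigma_t=\mathcal G_t\varsigma_t\,dt+\mathcal H_t\varsigma_t\cdot V^{-1}dW_t,\qquad\varsigma_0(\lambda)=|\phi\rangle\langle\phi|. \label{eq:Zakai}
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{eq:chaos}), for every $f\in\mathfrak m_t$,
\begin{equation}
\EQ[\varsigma_t(\lambda)\mathcal E(f)]=\Xi_t(w_t\lambda+Mf). \label{eq:S}
\end{equation}
Fix $\lambda$ and a bounded $\varphi$. By Lemma \ref{lem:Kalman}, $\mathcal E(f_t)$ is the exponential martingale of $\int\varphi\cdot dW$. Write $\langle\cdot\rangle_t=\EQ[\,\cdot\,\mathcal E(f_t)]$ and $\omega_t=w_t\lambda+Mf_t$, so that $\langle\varsigma_t\rangle_t=\Xi_t(\omega_t)$.

Differentiate (\ref{eq:S}) in $\lambda$ and in $f$, and use (\ref{eq:c}). For $\xi\in\mathfrak e$, this gives
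\[
\Xi_t'(\omega_t)[w_t\xi]=\langle\xi\cdot\nabla\varsigma_t\rangle_t,\qquad\Xi_t'(\omega_t)[Me_t\xi]=\langle\xi\cdot(x_t-q_t)\varsigma_t\rangle_t.
\]
The sum of these two directions is $(b(\cdot)^*\xi,0)$ on $[0,t]$, which is the form of direction in Lemma \ref{lem:Novikov}.

On $[0,t]$ we have $\omega_t=(b(\cdot)^*\lambda,0)+M(f_t-e_t\lambda)$, and $f_t-e_t\lambda$ solves (\ref{eq:f}) with $\tilde\varphi=\varphi-g^*\lambda$ in place of $\varphi$. So (\ref{eq:a}) and (\ref{eq:b}) give
\begin{align*}
\partial_t\omega_t(s)&=w_t(s)\,c^*D^\top\tilde\varphi\qquad(s<t),\\
\omega_t(t)&=\big((b^*-c\Pi)\lambda+c\,q_t+\Sigma_0D^\top\tilde\varphi,\;D^\top\tilde\varphi\big).
\end{align*}
For $s>t$ we may redefine $\omega_t(s)$ to be $\omega_s(s)$ without changing $\Xi_t(\omega_t)$. Then $t\mapsto\omega_t$ is Lipschitz in $L^2$, and Lemma \ref{lem:Novikov} and the chain rule give
\begin{align*}
\frac d{dt}\langle\varsigma_t\rangle_t&=\big\langle\{\mathcal L_t+\omega_t(t)\cdot\mathcal S+\mathcal C\cdot c(\nabla+x_t-q_t)+\tilde\varphi\cdot Dc\nabla\}\varsigma_t\big\rangle_t\\
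&=\big\langle\{\mathcal L_t+\mathcal C\cdot c(x_t+\nabla)+\lambda\cdot(b-\Pi c^*)\mathcal C+\tilde\varphi\cdot\mathcal H_t\}\varsigma_t\big\rangle_t\\
&=\big\langle(\mathcal G_t+\varphi\cdot\mathcal H_t)\varsigma_t\big\rangle_t.
\end{align*}

By (\ref{eq:growth}) and (\ref{eq:S}), the adapted processes $\varsigma_t$ and $\nabla\varsigma_t$ are bounded and weakly continuous in $L^2(\mathbb Q)$. They therefore have progressively measurable versions, and the integrals in (\ref{eq:Zakai}) exist in $L^{3/2}(\mathbb Q)$. By the Ito isometry, the last display says that the two sides of the integrated equation have the same expectation against every $\mathcal E(f_t)$. These exponentials separate the $L^{3/2}$ functionals of $W$ up to time $t$, so the two sides agree.
\end{proof}

\begin{corollary}[Quantum Stratonovich-Kushner Equation]
Let $\varrho_t(\lambda)=\varsigma_t(\lambda)/\sigma_t(\mathbf 1)$ and $\eta_t=\tr(\mathcal H_t\varrho_t)(0)$. Then $\pi_t(X)=\tr X\varrho_t(0)$, and
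\begin{equation}
d\varrho_t=\mathcal G_t\varrho_t\,dt+(\mathcal H_t\varrho_t-\eta_t\varrho_t)\cdot V^{-1}d\widetilde W_t. \label{eq:SK}
\end{equation}
The innovations $d\widetilde W_t=dY_t-(Dc\,x_t+\eta_t)\,dt$ form a Wiener process under $\mathbb P$, with covariance $V\,dt$.
\end{corollary}
\begin{proof}
The trace vanishes on the ranges of $\mathcal L_t$ and $\mathcal C_\mu$. Hence the density process $z_t=\sigma_t(\mathbf 1)$ is a continuous $\mathbb Q$-martingale with $dz_t=\tr(\mathcal H_t\varsigma_t)(0)\cdot V^{-1}dW_t$. Under $\mathbb P$ it almost surely never vanishes, and $dz_t=z_t\,\eta_t\cdot V^{-1}dW_t$. Ito's formula for $\varsigma_t/z_t$ gives (\ref{eq:SK}), and Girsanov's theorem gives the law of $\widetilde W$.
\end{proof}

\begin{remark}
For the white noise (\ref{eq:white}), take $\mathfrak e=\{0\}$ and $D=[1\;\,0]$. Then $W=Y$, $V=2\bar n+1+2\,\mathrm{Re}\,m$, and
\[
V^{-1}\mathcal H\varrho=\tilde L\varrho+\varrho\tilde L^*,\qquad\tilde L=\frac{(\bar n+1+m^*)L-(\bar n+m)L^*}{V}.
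\]
Since $V(\tilde L+\tilde L^*)=L+L^*$, we have $\eta_t=\pi_t(L+L^*)$. These are the gain and the innovations of \cite{GR}. The squeezing terms in $\mathcal L\varrho$ are $\frac m2[L^*,[L^*,\varrho]]+\frac{m^*}2[L,[L,\varrho]]$. This agrees with \cite{OAG,Gross}; in \cite{GR} they are printed with the opposite sign.
\end{remark}

\subsection{Finite Truncations}
Let $\dim\mathfrak h<\infty$. The filter of depth $N$ is the solution $\hat\varsigma_t$ of (\ref{eq:Zakai}) in the polynomials in $\lambda$ of degree at most $N$, with terms of degree $N+1$ discarded. This is a linear equation with pathwise bounded coefficients, so it has a unique solution. Let $\hat\varrho_t^{\,N}$ be the positive part of the Hermitian matrix $\hat\varsigma_t(0)$, normalized to unit trace. If that part vanishes, we use any fixed state.

\begin{theorem}
\label{thm:trunc}
Under the standing assumptions, there is a constant $C$ independent of $N$ such that
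\[
\sup_{t\le T}\,\mathbb E_{\mathbb P}\big\|\varrho_t(0)-\hat\varrho_t^{\,N}\big\|_{\mathrm{tr}}\le\frac{C^{N+1}}{\sqrt{N!}}.
\]
\end{theorem}
\begin{proof}
Give the polynomials the Fock norm $\|\varsigma\|^2=\sum_j\|\varsigma^j\|_{\mathrm{HS}}^2/j!$. Then $\xi\cdot\nabla$ and $\xi\cdot\lambda$ are annihilation and creation operators. Between degrees at most $N+1$, their norms are at most $|\xi|\sqrt{N+1}$.

Let $\delta_t$ be the part of $\varsigma_t$ of degree at most $N$, minus $\hat\varsigma_t$. Let $\zeta_t$ be the part of $\varsigma_t$ of degree $N+1$. The bound (\ref{eq:growth}) allows us to compare Taylor coefficients in (\ref{eq:Zakai}). With $\mathcal G_t^N$ denoting the truncated drift, we get
\[
d\delta_t=(\mathcal G_t^N\delta_t+\mathcal C\cdot c\nabla\zeta_t)\,dt+(\mathcal H_t\delta_t+Dc\nabla\zeta_t)\cdot V^{-1}dW_t,\qquad\delta_0=0.
\]
By (\ref{eq:growth}), $\EQ\|c\nabla\zeta_t\|^2\le C^{N+1}/N!$.

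The only random coefficient is $\mathcal C\cdot c\,x_t$. It is skew-adjoint for the Hilbert-Schmidt product, so it drops out of $d\|\delta_t\|^2$. The rest of $\mathcal G_t^N$ has norm at most $C(N+1)$, and $\mathcal H_t$ has norm at most $C\sqrt{N+1}$. Ito's formula, with localization, and Gronwall's inequality now give
\[
\EQ\|\delta_t\|^2\le T\,e^{C(N+1)T}\,\frac{C^{N+1}}{N!}.
\]
Finally, $d\mathbb P=\tr\varsigma_t(0)\,d\mathbb Q$ on the record up to time $t$. Hence
\begin{align*}
\mathbb E_{\mathbb P}\|\varrho_t(0)-\hat\varrho_t^{\,N}\|_{\mathrm{tr}}&=\EQ\|\varsigma_t(0)-\hat\varrho_t^{\,N}\tr\varsigma_t(0)\|_{\mathrm{tr}}\\
&\le2\,\EQ\|\varsigma_t(0)-\hat\varsigma_t(0)_+\|_{\mathrm{tr}}\le2\sqrt{\dim\mathfrak h}\;\EQ\|\delta_t\|.
\end{align*}
The last step uses $\varsigma_t(0)\ge0$ and the fact that taking the positive part is a Hilbert-Schmidt contraction.
\end{proof}

On a fixed horizon, accuracy $\epsilon$ is thus reached at depth $N=O(\log\epsilon^{-1}/\log\log\epsilon^{-1})$. If $\dim\mathfrak e=r$ is finite, the truncated filter consists of $\binom{N+r}{r}$ system matrices, together with (\ref{eq:Riccati}) and (\ref{eq:Kalman}).

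\subsection{The Broadband Limit}
We return to general $\mathfrak h$ and $\mathfrak m$. Let $\Sigma_0$ be a constant symmetric matrix, and let $\chi$ be an integrable real matrix function with $\chi(-s)=\chi(s)^\top$. Suppose that
\[
\Sigma_\epsilon=\Sigma_0+K_\epsilon,\qquad K_\epsilon(t,s)=\epsilon^{-1}\chi\big((t-s)/\epsilon\big),
\]
is a covariance for each $\epsilon>0$. Let $\pi_t^\epsilon$ and $\mathbb P_\epsilon$ be the exact filter and the law of the record, for the Hamiltonian $H$. Let $\pi_t$ and $\mathbb P$ be those of the white noise model with covariance $\Sigma=\Sigma_0+\int_{\mathbb R}\chi$ and Hamiltonian
\[
H'=H-\frac i2\sum_{\mu,\nu}[F_\mu,F_\nu]\int_0^\infty\chi_{\mu\nu}(s)\,ds.
\]
We set $\pi_t=0$ where $\sigma_t(\mathbf 1)=0$.

The two records generally have different quadratic variations, so the white noise filter cannot be applied directly to the colored record. Instead we apply it to the equalized record
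\[
\tilde y(f)=y(A_\epsilon^{-1/2}A^{1/2}f),\qquad A_\epsilon=P\Sigma_\epsilon|_{\mathfrak m}.
\]
This is an invertible linear function of the data available at time $t$.

\begin{theorem}
\label{thm:broad}
As $\epsilon\to0$, the law of $\tilde y$ under $\mathbb P_\epsilon$ converges to $\mathbb P$ in total variation, and for every bounded $X$,
\[
\mathbb E_{\mathbb P_\epsilon}\big|\pi_t^\epsilon(X)[y]-\pi_t(X)[\tilde y]\big|\to0.
\]
\end{theorem}
\begin{proof}
Consider the family
\[
H_I^\epsilon=|I|H-\frac i2\sum_{\mu,\nu}[F_\mu,F_\nu]\iint_{s<r;\ r,s\in I}(K_\epsilon)_{\mu\nu}(r,s)\,ds\,dr.
\]
It has $\varepsilon_k=0$ and $\|H_I^\epsilon\|\le C|I|$, uniformly in $\epsilon$. For fixed $\epsilon$, we have $\sum_{I\in\mathcal P_k}\|H_I^\epsilon-|I|H\|\to0$ as $k\to\infty$. By Duhamel's formula, it therefore defines the same propagator $U_\epsilon$ as the family $|I|H$.

As $\epsilon\to0$, we have $H_I^\epsilon\to|I|H'$, and $\Sigma_\epsilon\to\Sigma$ strongly and boundedly. Hence $R_\epsilon\to R$ strongly, and $U_\epsilon^k\to U^k$ strongly for each $k$. The estimate (\ref{eq:rate}) is uniform in $\epsilon$, so $U_\epsilon\to U$ strongly. The correlation functions then converge in $L^2$.

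Under the input law, $\tilde y$ has the distribution $\mathbb Q$ of the white model. As a function of $\tilde y$, the unnormalized filter $\sigma_t^\epsilon(X)$ is given by (\ref{eq:KS}), with the correlation functions of $U_\epsilon$ and with $M^\dagger$ replaced by
\[
(u,v)\mapsto A^{-1/2}A_\epsilon^{-1/2}P(\Sigma_\epsilon u+v).
\]
By (\ref{eq:lower}), these maps converge strongly and boundedly to $M^\dagger$. Each term of the series therefore converges, and the bound in Theorem \ref{thm:KS} gives $\sigma_t^\epsilon(X)\to\sigma_t(X)$ in $L^2(\mathbb Q)$. The case $X=\mathbf 1$ proves the first claim. The second follows on integrating
\[
\sigma_t^\epsilon(\mathbf 1)\,|\pi_t^\epsilon(X)-\pi_t(X)|\le|\sigma_t^\epsilon(X)-\sigma_t(X)|+\|X\|\,|\sigma_t^\epsilon(\mathbf 1)-\sigma_t(\mathbf 1)|
\]
against $\mathbb Q$.
\end{proof}

\section{Discussion and Conclusion}
The reference probability method does not require white noise. For every bounded covariance, the input statistics serve as a reference measure, and the filter is an explicit chaos series in the correlation functions of the system. No model of the source is needed, and no auxiliary quadrature has to be chosen.

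The recursive equations show how the color enters. The vector $c\,x_t$ is the linear prediction of the incoming field that one would make from the record if the system were absent, and it acts as a coherent drive. The terms in $\nabla$ correct this prediction for the radiation of the system and for its correlations with the field still to arrive. The terms in $\lambda$ propagate those corrections.

The results have definite limits. The couplings are bounded, there is no scattering term, and the measured quadratures are fixed in advance. Outside the semi-separable class we have an exact formula but no recursion. The constants in our error bounds grow with the horizon, and we leave open the conditions under which a fixed depth suffices for all times.

\end{document}
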